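\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of long time existence and of the validity of the Nonlinear Schr\"odinger approximation for a quasilinear dispersive equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Burgers' equation with the dispersion relation $\omega(k)=\tanh k$. D\"ull and He{\ss} proved that its solutions of size $\eps$ live for a time of order $\eps^{-2}$, and that on this time scale the Nonlinear Schr\"odinger (NLS) equation describes its wave packets. We give a short proof of both theorems, including non-integer Sobolev indices. Apart from classical local existence theory it is self-contained.

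The lifespan bound follows from one pointwise estimate of a Fourier multiplier. That estimate also controls all high derivatives of a wave packet, so the approximation error has to be estimated only in a weighted $L^2$-norm. The resonant low wave numbers are handled by the local conservation law for $u^2$. No second normal-form transform and no higher order error energies are needed.
\end{abstract}

\section{Introduction}
\label{sec1}

The subject of this paper is the equation
\begin{equation}\label{eq}
\partial_t u=K_0u-u\,\partial_xu,\qquad \widehat{K_0u}(k)=-i\omega(k)\widehat u(k),\qquad \omega(k)=\tanh k,
\end{equation}
for a real function $u$ of $x,t\in\R$. D\"ull and He{\ss} \cite{DH18} studied it as a model for water waves of finite depth and obtained two theorems, which we prove again by a simpler argument. The first says that small solutions live as long as if the nonlinearity were cubic.

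\begin{theorem}\label{thm1}
For every real $s\ge2$ there are $a,\eps_0,C>0$ with the following property. If $0<\eps<\eps_0$, $u_0\in H^s$ and $\|u_0\|_{H^2}\le\eps$, then \eqref{eq} has a solution $u\in C(I_\eps,H^s)\cap C^1(I_\eps,H^{s-1})$ on $I_\eps=[-a/\eps^2,a/\eps^2]$ with $u(0)=u_0$, and
\[
\sup_{t\in I_\eps}\|u(t)\|_{H^s}\le C\|u_0\|_{H^s}.
\]
\end{theorem}

The second concerns wave packets. Given $k_0>0$, put $\omega_0=\omega(k_0)$, $c_g=\omega'(k_0)=1-\omega_0^2$ and
\[
\eps\psi_{NLS}=\eps A(X,T)\EE+\mathrm{c.c.},\qquad X=\eps(x-c_gt),\quad T=\eps^2t,\quad \EE=e^{i(k_0x-\omega_0t)}.
\]
The envelope $A$ is required to solve the NLS equation
\begin{equation}\label{NLS}
\partial_TA=i\nu_1\partial_X^2A+i\nu_2|A|^2A,\qquad
\nu_1=\frac{\omega''(k_0)}2,\quad \nu_2=\frac{k_0}{\omega_0^2}+\frac{k_0^2}{\omega(2k_0)-2\omega_0}.
\end{equation}

\begin{theorem}\label{thm2}
Let $s_A\ge7$ be real and $k_0,C_1,T_0>0$. Then there are $C_2,\eps_0>0$ with the following property. If $A\in C([0,T_0],H^{s_A}(\R,\C))$ solves \eqref{NLS}, $\sup_T\|A(T)\|_{H^{s_A}}\le C_1$ and $0<\eps<\eps_0$, then \eqref{eq} has a solution $u\in C([0,T_0/\eps^2],H^{s_A})$ with
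\[
\sup_{t\in[0,T_0/\eps^2]}\|u(t)-\eps\psi_{NLS}(t)\|_{H^{s_A}}\le C_2\,\eps^{3/2}.
\]
\end{theorem}

We describe the ideas of the proofs. For Theorem \ref{thm1} we add a cubic term to $\|u\|_{H^s}^2$ so that the time derivative of the sum is quartic. The symbol of the cubic term has an integral representation which is smooth on all of $\R^3$. The quartic symbol can therefore be bounded by the mean value theorem, for all $s$ at once.

The resulting growth rate involves only $\|\jb k\widehat u\|_{L^1}$. For a wave packet this norm is $\OO(\eps)$, although its Sobolev norms are of order $\eps^{1/2}$. Hence the same estimate bounds all Sobolev norms of the solution in Theorem \ref{thm2}. By interpolation it then suffices to estimate the error in $L^2$. We treat the error as a solution $v$ of the equation
\begin{equation}\label{lin}
\partial_tv=K_0v-\partial_x(uv)+f,
\end{equation}
which is \eqref{eq} linearized at the \emph{exact} solution $u$, with a small source $f$.

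The long waves in $v$ resonate with the carrier wave. As usual, they are therefore measured with a weight, here through the norm
\[
\|v\|_*=\|(K_0+\eps)^{-1}v\|_{L^2}.
\]
Near $k=0$ the weight is as large as $\eps^{-1}$. It amplifies the cubic terms which remain there after a normal-form transform from $\OO(\eps^2)$ to $\OO(\eps)$. In \cite{DH18} these terms are removed by a second, trilinear transform.

Our main observation is that they need not arise. At $k=0$ the normal-form correction is a constant multiple of $uv$, and
\begin{equation}\label{cons}
\partial_t(uv)=uK_0v+vK_0u-\partial_x(u^2v)+uf .
\end{equation}
This is the linearized local form of the conservation of $\int u^2dx$. Its cubic term is a derivative, and the derivative cancels the weight. To use \eqref{cons} one has to build the correction from the whole solution $u$, not from its leading part as in \cite{DH18}.

\medskip
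Several ingredients are taken from earlier work. Cubic corrections of the energy for quasilinear equations of this kind are due to Hunter, Ifrim, Tataru and Wong \cite{HITW15}. The energy in Section \ref{sec2} is a multiplier version of the one in \cite{DH18}, where the proofs are written out for integer indices. We symmetrize it as in \cite{CKSTT03}; see \cite{EW20,MPV18} for related computations for other dispersive Burgers equations. The low frequency weight comes from the work of Schneider, D\"ull and Wayne \cite{Schn98,DS06,SW11}. The expansion in Section \ref{sec3} is the standard one, cf.\ \cite{DSW16,DH18}, but we need only one linear Schr\"odinger equation where \cite{DH18} uses three.

The plan of combining cubic energy estimates in uniform control norms with a bound for the linearized flow is that of Ifrim and Tataru \cite{IT19}. They treat deep water and need no such weight. Cummings and Wayne \cite{CW17} treat a different model with the same resonances as \eqref{eq}. They also apply a normal-form correction only near $k=0$, and the amplified cubic terms then require a separate analysis. Later extensions of \cite{DH18}, such as \cite{H20,LLP25}, keep the second transform. To our knowledge, the use of \eqref{cons} in its place is new.

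\medskip
Section \ref{sec2} proves Theorem \ref{thm1}. Section \ref{sec3} constructs an approximate solution. Section \ref{sec4} contains the estimate for \eqref{lin} and the proof of Theorem \ref{thm2}.

\medskip
{\bf Notation.} We use $\widehat u(k)=\frac1{2\pi}\int u(x)e^{-ikx}dx$, $\jb k=(1+|k|^2)^{1/2}$, $D=-i\partial_x$, and
\[
\|u\|_{H^s}=\|\jb k^s\widehat u\|_{L^2},\qquad |u|_m=\|\jb k^m\widehat u\|_{L^1}\le2\|u\|_{H^{m+1}} .
\]
Functions are real unless they are evidently complex, and $H^\infty=\bigcap_sH^s$. The constants in $\lesssim$ and $\OO$ are independent of $\eps\in(0,1]$ and of time. The function $\beta(k)=k/\omega(k)$ is smooth and even, with $\beta(k)\lesssim\jb k$ and $|\beta'(k)|\lesssim1$. The addition theorem for $\tanh$ reads
\begin{equation}\label{add}
\omega(k_1)+\omega(k_2)+\omega(k_3)=-\omega(k_1)\omega(k_2)\omega(k_3)\qquad\text{if }k_1+k_2+k_3=0 .
\end{equation}
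Since $\max\{\eps,|\omega(k)|\}\le|\eps-i\omega(k)|\le2$, we have
\begin{equation}\label{star}
\tfrac12\|f\|_{L^2}\le\|f\|_*\le\eps^{-1}\|f\|_{L^2},\qquad \|\partial_xf\|_*\lesssim\|f\|_{H^1}.
\end{equation}

\section{Long time solutions}
\label{sec2}

The operator $K_0$ is bounded and skew symmetric on every $H^s$, so \eqref{eq} has the classical local theory of Burgers' equation \cite{Kat75,KP88,ABFS89}. We use it in the following form. For $s\ge2$ and $u_0\in H^s$ there is a unique maximal solution $u\in C(I,H^s)\cap C^1(I,H^{s-1})$. On compact subintervals of $I$ it depends continuously on $u_0\in H^s$. At a finite endpoint of $I$ the norm $\|u(t)\|_{H^2}$ is unbounded. In particular, $I$ does not depend on $s$.

\begin{lemma}\label{lem:energy}
For $s\ge2$ there are $\eta_s,L_s>0$ with the following property. If an $H^s$-solution of \eqref{eq} satisfies $|u(t)|_1\le\eta<\eta_s$ on an interval containing $0$, then on this interval
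\[
\|u(t)\|_{H^s}\le2e^{L_s\eta^2|t|}\|u(0)\|_{H^s}.
\]
\end{lemma}

\textbf{Proof.}
By continuous dependence we may assume that $u(0)\in H^\infty$. For a function $m$ on $\Gamma_n=\{k_1+\dots+k_n=0\}$ put
\[
\Lambda_n(m)=\int_{\Gamma_n}m\,\widehat u(k_1)\cdots\widehat u(k_n)\,dk_1\cdots dk_{n-1}.
\]
Let $p(k)=k\jb k^{2s}$, and define for $\xi\in\R^3$ the real, even and symmetric functions
\[
q(\xi)=\frac12\int_{[-\frac12,\frac12]^3}p'''(\tau\cdot\xi)\,d\tau,\qquad b(\xi)=\beta(\xi_1)\beta(\xi_2)\beta(\xi_3)\,q(\xi).
\]
Then $|q|\lesssim\jb\xi^{2s-2}$ and $|\nabla q|\lesssim\jb\xi^{2s-3}$, and hence
\begin{equation}\label{bbound}
|b(\xi)|+|\xi_j\partial_jb(\xi)|\lesssim\jb{\xi_1}\jb{\xi_2}\jb{\xi_3}\jb\xi^{2s-2},\qquad j=1,2,3.
\end{equation}
Carrying out the three integrations gives $\xi_1\xi_2\xi_3\,q(\xi)=\frac12\sum_{\sigma\in\{\pm1\}^3}\sigma_1\sigma_2\sigma_3\,p(\sigma\cdot\xi/2)$. On $\Gamma_3$ this equals $\sum_jp(\xi_j)$, because $p$ is odd. So \eqref{add} yields
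\begin{equation}\label{hom}
b\,\sum_{j=1}^3\omega(k_j)=-\sum_{j=1}^3p(k_j)\qquad\text{on }\Gamma_3 .
\end{equation}
From $\partial_t\widehat u=-i\omega\widehat u-\frac{ik}2\,\widehat u*\widehat u$ we obtain, after symmetrization,
\[
\frac d{dt}\|u\|_{H^s}^2=\frac i3\Lambda_3\Big(\sum_jp(k_j)\Big),\qquad
\frac d{dt}\Lambda_3(b)=-i\Lambda_3\Big(b\sum_j\omega(k_j)\Big)-\frac i4\Lambda_4(M),
\]
where
\[
M=\sum_{1\le j<l\le4}(k_j+k_l)\,b(k_j+k_l,k_m,k_n),\qquad\{j,l,m,n\}=\{1,2,3,4\}.
\]
By \eqref{hom}, the energy $\mathcal E=\|u\|_{H^s}^2-\frac13\Lambda_3(b)$ satisfies $\frac d{dt}\mathcal E=\frac i{12}\Lambda_4(M)$.

We claim that on $\Gamma_4$
\begin{equation}\label{Mbound}
|M|\lesssim\jb{k_1}^s\jb{k_2}^s\jb{k_3}\jb{k_4}\qquad\text{if }|k_1|\ge|k_2|\ge|k_3|\ge|k_4| .
\end{equation}
Put $N=\jb{k_1}$, so that $N\le3\jb{k_2}$. The three terms of $M$ with $l=4$ add up to
\[
\sum_{j=1}^3F_j(\xi+k_4e_j),\qquad \xi=(k_1,k_2,k_3),\quad F_j(\xi)=\xi_jb(\xi).
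\]
We have $\sum_jF_j(\xi)=-k_4b(\xi)$. By \eqref{bbound}, both $b$ and $\partial_jF_j$ are $\OO(\jb{k_3}N^{2s})$ on the segment from $\xi$ to $\xi+k_4e_j$. So these three terms contribute $\OO(|k_4|\jb{k_3}N^{2s})$.

The other three terms add up to
\[
\beta(k_4)\sum_{m=1}^3G(k_m,k_4),\qquad G(x,y)=-(x+y)\beta(x+y)\beta(x)\,q(-x-y,x,y).
\]
Here $G(-x,-y)=-G(x,y)$ and $|\nabla G|\lesssim\jb{(x,y)}^{2s}$. Hence $|G(k_3,k_4)|\lesssim|k_3|N^{2s}$. Since $|k_1+k_2|\le2|k_3|$, also
\[
|G(k_1,k_4)+G(k_2,k_4)|=|G(k_1,k_4)-G(-k_2,-k_4)|\lesssim|k_3|N^{2s}.
\]
This proves \eqref{Mbound}.

On $\Gamma_3$, \eqref{bbound} gives $|b|\lesssim\jb{k_1}^s\jb{k_2}^s\jb{k_3}$ if $|k_1|\ge|k_2|\ge|k_3|$. By symmetry and Young's inequality we conclude that
\[
\big|\mathcal E-\|u\|_{H^s}^2\big|\lesssim|u|_1\|u\|_{H^s}^2,\qquad
\Big|\frac d{dt}\mathcal E\Big|\lesssim|u|_1^2\|u\|_{H^s}^2 .
\]
For small $\eta_s$ we have $\frac12\|u\|_{H^s}^2\le\mathcal E\le2\|u\|_{H^s}^2$, and Gronwall's inequality finishes the proof.
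\qed

\medskip
\textbf{Proof of Theorem \ref{thm1}.}
Choose $\eps_0$ and $a$ with $8\eps_0<\min\{\eta_2,\eta_s\}$ and $2e^{64L_2a}\le3$. As long as $\|u\|_{H^2}\le4\eps$, we have $|u|_1\le8\eps$. For $t\in I_\eps$, Lemma \ref{lem:energy} with index $2$ then improves the bound to $\|u\|_{H^2}\le3\eps$. By continuity, $u$ exists on $I_\eps$ and obeys this bound there. Lemma \ref{lem:energy} with index $s$ gives the assertion with $C=2e^{64L_sa}$.
\qed

\section{The derivation of the NLS approximation}
\label{sec3}

From now on $A$ is as in Theorem \ref{thm2}, and constants may depend on $s_A,k_0,C_1,T_0$. The residual of a function $\phi$ is $r(\phi)=\partial_t\phi-K_0\phi+\phi\,\partial_x\phi$.

\begin{lemma}\label{lem:app}
There is a real function $\phi\in C^1([0,T_0/\eps^2],L^2)$, with $\widehat\phi(t)$ supported in $[-5k_0,5k_0]$, such that
\begin{align}
\|\phi\|_{L^2}&\lesssim\eps^{1/2}, & \|\phi-\eps\psi_{NLS}\|_{H^{s_A}}&\lesssim\eps^{3/2},\label{app1}\\
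\|\widehat\phi\|_{L^1}&\lesssim\eps, & \|(|k|-k_0)\widehat\phi\|_{L^1}&\lesssim\eps^2,\label{app2}\\
\|r(\phi)\|_*&\lesssim\eps^{9/2}.\label{app3}
\end{align}
\end{lemma}

\textbf{Proof.}
\emph{The amplitudes.} We make the ansatz
\[
\psi=\sum_{n=1}^4\sum_{|j|\le n}\eps^nA_{nj}(X,T)\,\EE^j,\qquad A_{n,-j}=\overline{A_{nj}},
\]
with $A_{11}=A$, $A_{21}=B$ and $A_{10}=A_{31}=A_{41}=0$. Amplitudes outside the range of summation are zero. Let $S_{nj}$ be the coefficient of $\eps^n\EE^j$ in $\frac12\psi^2$; it involves only amplitudes with first index less than $n$. On the amplitude of $\EE^j$, the operator $K_0$ acts as $-i\omega(jk_0-i\eps\partial_X)$. Expanding this symbol, we find that the coefficient of $\eps^n\EE^j$ in $r(\psi)$ is
\begin{align*}
\rho_{nj}={}&i\big(\omega(jk_0)-j\omega_0\big)A_{nj}-c_g\partial_XA_{n-1,j}+\partial_TA_{n-2,j}\\
&+i\sum_{m\ge1}\frac{\omega^{(m)}(jk_0)}{m!}(-i\partial_X)^mA_{n-m,j}+ijk_0S_{nj}+\partial_XS_{n-1,j}.
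\end{align*}
We shall arrange that
\begin{equation}\label{rho}
\rho_{nj}=0\quad\text{for }n\le4\text{ and all }j,\qquad\text{and}\qquad\rho_{50}=0 .
\end{equation}
It suffices to consider $j\ge0$. For $j\ge2$ we have $\omega(jk_0)<j\omega_0$, so $\rho_{nj}=0$ defines $A_{nj}$ in terms of amplitudes with smaller first index. In particular,
\[
A_{22}=\lambda_2A^2,\qquad A_{32}=2\lambda_2AB+i\mu_2AA_X,\qquad\lambda_2=\frac{k_0}{2\omega_0-\omega(2k_0)},\quad\mu_2\in\R .
\]
For $j=0$ we have $\rho_{10}=\rho_{20}=0$ and
\begin{equation}\label{mean}
\rho_{n+1,0}=\partial_X\big(\omega_0^2A_{n0}+\tfrac13\partial_X^2A_{n-2,0}+S_{n0}\big)+\partial_TA_{n-1,0},\qquad n=2,3,4.
\end{equation}
Here $S_{20}=|A|^2$ and $S_{30}=2\re(\bar AB)$, and \eqref{NLS} gives $\partial_T|A|^2=-2\nu_1\partial_X\im(\bar AA_X)$. Thus $\rho_{30}=\rho_{40}=0$ for
\[
A_{20}=\lambda_0|A|^2,\qquad A_{30}=2\lambda_0\re(\bar AB)-2\nu_1\lambda_0^2\im(\bar AA_X),\qquad\lambda_0=-\omega_0^{-2}.
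\]
For $j=1$ we have $\rho_{11}=\rho_{21}=0$ and
\[
S_{31}=AA_{20}+\bar AA_{22},\qquad S_{41}=BA_{20}+\bar BA_{22}+AA_{30}+\bar AA_{32}.
\]
Since $\nu_2=-k_0(\lambda_0+\lambda_2)$, the equation $\rho_{31}=0$ is \eqref{NLS}. The equation $\rho_{41}=0$ becomes
\begin{equation}\label{B}
B_T=i\nu_1B_{XX}+i\nu_2\big(2|A|^2B+A^2\bar B\big)+\gamma_1A_{XXX}+\gamma_2|A|^2A_X+\gamma_3A^2\bar A_X
\end{equation}
with \emph{real} constants $\gamma_1,\gamma_2,\gamma_3$. This equation is linear over $\R$, and its coefficients and source are bounded in $C([0,T_0],H^4)$. By Duhamel's formula and Gronwall's inequality it has a solution with $B(0)=0$ which is bounded in $C([0,T_0],H^4)$.

It remains to choose $A_{40}$. By \eqref{NLS} and \eqref{B},
\begin{align*}
\partial_T\im(\bar AA_X)&=\partial_X\Big(\nu_1\re(\bar AA_{XX})-\nu_1|A_X|^2+\frac{\nu_2}2|A|^4\Big),\\
\partial_T\re(\bar AB)&=\partial_X\Big(\nu_1\im(\bar A_XB-\bar AB_X)+\gamma_1\re(\bar AA_{XX})-\frac{\gamma_1}2|A_X|^2+\frac{\gamma_2+\gamma_3}4|A|^4\Big).
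\end{align*}
So $\partial_TA_{30}=\partial_XJ$, where $J$ is a real linear combination of the two brackets. By \eqref{mean}, the choice $A_{40}=\lambda_0(J+\frac13\partial_X^2A_{20}+S_{40})$ gives $\rho_{50}=0$, and \eqref{rho} holds.

\smallskip
\emph{Regularity.} Assign the order $m+1$ to $\partial_X^mA$, the order $m+2$ to $\partial_X^mB$, and the same orders to their conjugates. Let $\mathcal A_n$ be the span of the products of total order $n$. Then $\partial_X$ raises the order by one and, by \eqref{NLS} and \eqref{B}, $\partial_T$ raises it by two. Hence $A_{nj}$, $S_{nj}$ and $\rho_{nj}$ belong to $\mathcal A_n$. Since $A\in H^5$ and $B\in H^4$, and $H^m$ is an algebra for $m\ge1$,
\begin{equation}\label{reg}
\text{every }F\in\mathcal A_n\text{ with }1\le n\le6\text{ is bounded in }C([0,T_0],H^{6-n}).
\end{equation}
In particular, all $A_{nj}$ and $S_{nj}$ are bounded in $H^2$, and $\partial_TA_{nj}$ is bounded in $C([0,T_0],L^2)$.

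\smallskip
\emph{The estimates.} Let $P$ be the Fourier projection onto $|k|\le5k_0$, and put $\phi=P\psi$. The Fourier transform of $F(X)\EE^j$ with respect to $x$ has modulus $\eps^{-1}|\widehat F(\kappa)|$, where $k=jk_0+\eps\kappa$. This gives
\begin{align}
\|F\EE^j\|_{L^2}&=\eps^{-1/2}\|F\|_{L^2},\qquad\|\widehat{F\EE^j}\|_{L^1}=\|\widehat F\|_{L^1},\label{sc1}\\
\|(1-P)(F\EE^j)\|_{H^m}&\lesssim\eps^{m-1/2}\|F\|_{H^m}\qquad\text{for }|j|\le4,\ m\ge0,\label{sc2}\\
\|F\EE^j\|_*&\lesssim\eps^{-1/2}\|F\|_{H^1}\qquad\quad\text{for }j\ne0 .\label{sc3}
\end{align}
For \eqref{sc2} note that $\jb k\lesssim\eps|\kappa|$ when $|k|>5k_0$. For \eqref{sc3} note that $|\eps-i\omega(k)|^{-1}\lesssim\jb\kappa$: the left side is bounded when $\eps|\kappa|\le k_0/2$, and otherwise it is at most $\eps^{-1}\le2|\kappa|/k_0$.

The bounds \eqref{app1} follow from \eqref{sc1}, the support of $\widehat\phi$, and \eqref{sc2} with $F=A$, $m=s_A$. The bounds \eqref{app2} follow from \eqref{sc1}, where for the two leading terms we use $||k|-k_0|\le|k\mp k_0|=\eps|\kappa|$.

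All derivatives of $\omega$ are bounded. So Taylor's formula, applied to $A_{nj}$ with remainder $\OO(|\eps\kappa|^{6-n})$, together with \eqref{rho}, \eqref{reg} and \eqref{sc1} gives
\[
\Big\|r(\psi)-\eps^5\sum_{1\le|j|\le5}\rho_{5j}\EE^j\Big\|_{L^2}\lesssim\eps^{11/2}.
\]
Both $\psi$ and $\partial_t\psi$ are sums of terms $\eps^nF\EE^j$ with $|j|\le4$ and $F\in\mathcal A_n$, where $n\le4$ for $\psi$ and $n\le6$ for $\partial_t\psi$. Hence \eqref{reg} and \eqref{sc2} with $m=6-n$ give
\[
\|r(\phi)-r(\psi)\|_{L^2}\lesssim\|\partial_t(\phi-\psi)\|_{L^2}+\|\phi-\psi\|_{H^1}\lesssim\eps^{11/2}.
\]
The $\rho_{5j}$ are bounded in $H^1$, so \eqref{app3} follows from \eqref{star} and \eqref{sc3}.
\qed

\section{The error estimates}
\label{sec4}

The following bound for the linearized equation is the core of the proof of Theorem \ref{thm2}.

\begin{lemma}\label{lem:lin}
For $C_0>0$ there are $C,\eps_1>0$, depending only on $C_0$ and $k_0$, such that the following holds for $0<\eps<\eps_1$. Let $u,v\in C^1([0,t_1],H^\infty)$ be real solutions of \eqref{eq} and \eqref{lin}, respectively, and assume that
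\begin{equation}\label{hyp}
|u|_2\le C_0\eps,\qquad\|(|k|-k_0)\widehat u\|_{L^1}\le C_0\eps^2\qquad\text{on }[0,t_1].
\end{equation}
Then
\[
\|v(t)\|_*\le Ce^{C\eps^2t}\Big(\|v(0)\|_*+\int_0^t\|f(\tau)\|_*\,d\tau\Big)\qquad\text{for }t\in[0,t_1].
\]
\end{lemma}

\textbf{Proof.}
Put $w=(K_0+\eps)^{-1}v$. We write $\|\cdot\|$ for the $L^2$-norm, so that $\|w\|=\|v\|_*$ and $\|v\|\le2\|w\|$.

\smallskip
\emph{The $L^2$-norm.} Let $\sigma=-\beta(D)u$. Then $K_0\sigma=u_x$ and $\sigma_t-K_0\sigma=\beta(D)(uu_x)$. By \eqref{hyp}, $\sigma$ and $\sigma_x$ are $\OO(\eps)$ in $L^\infty$, and $\sigma_t-K_0\sigma$ is $\OO(\eps^2)$ in $L^\infty$. From \eqref{lin} we get
\[
w_t-K_0w=-(uw)_x+g+(K_0+\eps)^{-1}f,\qquad
\widehat g(k)=\int\frac{k\,(\omega(k)-\omega(k-l))}{\eps-i\omega(k)}\,\widehat u(l)\,\widehat w(k-l)\,dl .
\]
The kernel is at most $\beta(k)|\omega(k)-\omega(k-l)|\lesssim\jb l$. Indeed, this is clear for $|k|\le2|l|$, and otherwise $|\omega(k)-\omega(k-l)|\le|l|\sech^2(k/2)$. Hence $\|g\|\lesssim\eps\|w\|$.

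By \eqref{add} we have $K_0(w^2)-2wK_0w=K_0((K_0w)^2)$. Since $K_0$ is skew symmetric, it follows that
\[
\int\big((K_0\sigma)w^2+2\sigma wK_0w\big)\,dx=\int u_x(K_0w)^2\,dx .
\]
Integrating by parts, we therefore obtain
\begin{align*}
\frac d{dt}\int(v^2+\sigma w^2)\,dx={}&\int u_x\big((K_0w)^2-v^2\big)\,dx+\int\big(\sigma_t-K_0\sigma+\sigma_xu-\sigma u_x\big)w^2\,dx\\
&+2\int\big(\sigma wg+\sigma w\,(K_0+\eps)^{-1}f+vf\big)\,dx .
\end{align*}
In the first integral, $(K_0w)^2-v^2=-\eps w\,(K_0w+v)$. Thus
\begin{equation}\label{E1}
\frac d{dt}\int(v^2+\sigma w^2)\,dx\lesssim\eps^2\|w\|^2+\|w\|\,\|f\|_* .
\end{equation}

\smallskip
\emph{The low wave numbers.} Let $k\in\Omega=[-k_0/2,k_0/2]$. Split $u=u_++u_-$ according to the sign of the wave number. The equations for $u$ and $v$ give
\[
\partial_t(u_\pm v)=vK_0u_\pm+u_\pm K_0v-c_\pm+u_\pm f,\qquad c_\pm=(uu_x)_\pm v+u_\pm(uv)_x .
\]
Writing $u_\pm(uv)_x=(u_\pm uv)_x-(u_\pm)_xuv$, we see that $\|\widehat c_\pm\|_{L^2(\Omega)}\lesssim\eps^2\|v\|$. Moreover, as in \eqref{cons},
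\begin{equation}\label{key}
c_++c_-=(u^2v)_x .
\end{equation}
The bilinear expression $vK_0u_\pm+u_\pm K_0v$ has the kernel $-ih(k,l)$, where $l$ is the wave number of $u_\pm$ and $h(k,l)=\omega(l)+\omega(k-l)$. Since $h(0,l)=0$ and $|\partial_k\partial_lh|\le1$, we have
\[
|h(k,l)-h(k,\pm k_0)|\le|k|\,|l\mp k_0| .
\]
The second bound in \eqref{hyp} now yields
\begin{equation}\label{prod}
\big(\partial_t+ih(k,\pm k_0)\big)\widehat{u_\pm v}=k\,d_\pm-\widehat c_\pm+\widehat{u_\pm f},\qquad\|d_\pm\|_{L^2}\lesssim\eps^2\|v\| .
\end{equation}
By \eqref{add},
\[
n_\pm(k):=\frac k{\omega(k)-h(k,\pm k_0)}=\frac{\beta(k)}{\omega_0\,\omega(k_0\mp k)} .
\]
These two functions are smooth on $\Omega$, and they take the \emph{same} value $\omega_0^{-2}$ at $k=0$. On $\Omega$ we define
\[
z=\frac{\widehat v+n_+\widehat{u_+v}+n_-\widehat{u_-v}}{\eps-i\omega(k)} .
\]
We have $(\partial_t+i\omega)\widehat v=-ik(\widehat{u_+v}+\widehat{u_-v})+\widehat f$. By \eqref{prod} and the choice of $n_\pm$, the quadratic terms cancel in $(\partial_t+i\omega)z$. Using \eqref{key} for the cubic terms, we get
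\[
(\partial_t+i\omega)z=\frac k{\eps-i\omega}\bigg(\sum_\pm\Big(n_\pm d_\pm-\frac{n_\pm-n_\pm(0)}k\,\widehat c_\pm\Big)-\frac i{\omega_0^2}\,\widehat{u^2v}\bigg)+\frac{\widehat f+\sum_\pm n_\pm\widehat{u_\pm f}}{\eps-i\omega}.
\]
The factor $k/(\eps-i\omega)$ is bounded on $\Omega$, so the first summand is $\OO(\eps^2\|v\|)$ in $L^2(\Omega)$. The second is $\OO(\|f\|_*)$, because $\eps^{-1}\|u_\pm f\|\lesssim\|f\|$. Hence
\begin{equation}\label{E2}
\frac d{dt}\|z\|_{L^2(\Omega)}^2\lesssim\|z\|_{L^2(\Omega)}\big(\eps^2\|v\|+\|f\|_*\big).
\end{equation}

\smallskip
\emph{Conclusion.} We have $\|z-\widehat w\|_{L^2(\Omega)}\lesssim\eps^{-1}\sum_\pm\|u_\pm v\|\lesssim\|v\|$, and $|\widehat w|\lesssim|\widehat v|$ outside $\Omega$. So $\|v\|^2+\|z\|_{L^2(\Omega)}^2$ is comparable to $\|w\|^2$, uniformly in $\eps$. Since $\sigma=\OO(\eps)$, for small $\eps$ the same is true of
\[
\widetilde{\mathcal E}=\int(v^2+\sigma w^2)\,dx+\|z\|_{L^2(\Omega)}^2 .
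\]
By \eqref{E1} and \eqref{E2}, $\frac d{dt}\widetilde{\mathcal E}\lesssim\eps^2\widetilde{\mathcal E}+\widetilde{\mathcal E}^{1/2}\|f\|_*$. The lemma follows from Gronwall's inequality.
\qed

\medskip
\textbf{Proof of Theorem \ref{thm2}.}
Take $\phi$ from Lemma \ref{lem:app}, and let $u$ be the maximal solution of \eqref{eq} with $u(0)=\phi(0)\in H^\infty$. The error $R=u-\phi$ vanishes at $t=0$ and solves \eqref{lin} with
\[
f=\tfrac12\partial_x(R^2)-r(\phi).
\]
Suppose that $t_1\le T_0/\eps^2$, that $u$ exists on $[0,t_1]$, and that
\begin{equation}\label{boot}
\|R(t)\|_{H^{s_A}}\le\eps^{9/4}\qquad\text{for }t\in[0,t_1].
\end{equation}
Then $|R|_2\le2\eps^{9/4}$. By \eqref{app2} and the support of $\widehat\phi$, condition \eqref{hyp} holds with a constant $C_0$ independent of $\eps$ and $t_1$. By \eqref{star} and \eqref{app3}, we have $\|f\|_*\lesssim\|R\|_{H^1}^2+\eps^{9/2}\lesssim\eps^{9/2}$. For small $\eps$, Lemma \ref{lem:lin} therefore gives
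\[
\|R\|_{L^2}\le2\|R\|_*\lesssim\eps^{5/2}.
\]
On the other hand, $\|\phi\|_{H^{16s_A}}\lesssim\eps^{1/2}$ by \eqref{app1} and the support of $\widehat\phi$. Lemma \ref{lem:energy} with $s=16s_A$ and $\eta=C_0\eps$ gives the same bound for $u$, and hence for $R$. By interpolation,
\[
\|R\|_{H^{s_A}}\lesssim\|R\|_{L^2}^{15/16}\,\|R\|_{H^{16s_A}}^{1/16}\lesssim\eps^{19/8}\qquad\text{on }[0,t_1].
\]
Since $19/8>9/4$, this improves \eqref{boot} by a factor $\frac12$ once $\eps_0=\eps_0(s_A,k_0,C_1,T_0)$ is small. By continuity and the continuation criterion, $u$ exists and satisfies \eqref{boot} on all of $[0,T_0/\eps^2]$. Together with \eqref{app1}, this proves the theorem.
\qed

\end{document}
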